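\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open problem}

\title[Boundary rigidity]{The Schwarz--Pick lemma at the boundary of strongly pseudoconvex and of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Kraus and Roth proved that a holomorphic map between smooth strongly convex domains is biholomorphic if, at a boundary point, its differential is bounded and it preserves the Kobayashi metric up to an error $o(\delta)$, where $\delta$ is the boundary distance. We remove the condition on the differential and extend the theorem to all strongly pseudoconvex domains, using only one sequence of points. The extension is stated for the Azukawa metric, which equals the Kobayashi metric on convex domains. For the Kobayashi metric itself we show that it is false, even for selfmaps and with no error term. We also prove an invariant version for bounded convex domains with no boundary regularity. The error terms are sharp. For the unit ball we determine exactly which sets of directions force rigidity.
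\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic selfmap of the unit ball $\B^N$ which preserves the Kobayashi metric at one point is an automorphism. For maps between different domains, results of this kind are due to Vigu\'e \cite{Vig} (convex source, Carath\'eodory metric) and Graham \cite{Gra} (strictly convex target, Kobayashi metric). Zajecka \cite{Zaj} treats the Azukawa metric under additional assumptions. At the boundary, the basic result is the theorem of Burns and Krantz \cite{BK}, which compares a selfmap with the identity; see \cite{LQWZ} for a recent extension to convex domains.

An invariant boundary theorem was found by Bracci, Kraus and Roth \cite[Theorem 2.4]{BKR}. Write $k_D$ for the Kobayashi metric of $D$ and $\delta_D$ for the Euclidean distance to $\partial D$. Let $F:D\to D'$ be a holomorphic map between smooth bounded strongly convex domains in $\C^N$, and let $p\in\partial D$. Their theorem says that $F$ is biholomorphic provided that
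\begin{itemize}
\item[a)] $dF_z$ stays bounded as $z\to p$, and
\item[b)] $k_{D'}(F(z);dF_z(v))=k_D(z;v)+o(\delta_D(z))$ as $z\to p$ nontangentially, locally uniformly in $v\notin T_p^\C\partial D$.
\end{itemize}
In \cite[Remark 7.6]{BKR} they suggest that a) should be superfluous, and they raise the problem of strongly pseudoconvex domains. These need not have enough complex geodesics for their method. Since then, the one--dimensional theorem has been extended to hyperbolic plane domains \cite{BKR2}. Bracci, Kosi\'nski and Zwonek \cite{BKZ2} have proved that a map between strongly pseudoconvex domains is biholomorphic if it is an exact isometry on every geodesic ray landing at $p$.

In this paper we settle both questions. Condition a) can be dropped. The theorem holds for all strongly pseudoconvex domains if b) is read in the Azukawa metric, and it fails there for the Kobayashi metric. The main tool is a Hopf--type lemma for the pluricomplex Green function (Theorem \ref{thm:hopf}), in whose proof Monge--Amp\`ere measures take over the role of complex geodesics.

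Section \ref{sec:results} contains the statements, and Section \ref{sec:prelim} collects the known facts we use. Sections \ref{sec:landau} and \ref{sec:hopf} establish a Landau--type theorem and the Hopf--type lemma, from which the rigidity theorems follow in Section \ref{sec:proofs}. The counterexamples are constructed in Section \ref{sec:counter}, and Section \ref{sec:ball} deals with the ball.

\section{The boundary Schwarz--Pick lemma for strongly pseudoconvex domains, convex domains and the ball}\label{sec:results}

Throughout, $N\ge2$, and convex and strongly pseudoconvex domains are bounded domains in $\C^N$. Strongly pseudoconvex domains have $C^3$ boundary. No regularity is required of convex domains.

\subsection{Strongly pseudoconvex domains}
Let $g_D(z,\cdot)\le 0$ be the pluricomplex Green function of $D$ with pole $z$. The \emph{Azukawa metric} is
\[
A_D(z;v):=\limsup_{\lambda\to0}\frac{\exp g_D(z,z+\lambda v)}{|\lambda|}.
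\]
Holomorphic maps do not increase it, and $A_D\le k_D$. By Lempert's theorem, $A_D=k_D$ if $D$ is convex. The following result therefore contains the theorem quoted in the introduction.

\begin{theorem}[Boundary rigidity for strongly pseudoconvex domains]\label{thm:main}
Let $F:D\to D'$ be a holomorphic map between strongly pseudoconvex domains, and let $p\in\partial D$. Then $F$ is biholomorphic if and only if there is a sequence $z_n\to p$ in $D$ such that
\begin{equation}\label{eq:main}
A_{D'}(F(z_n);dF_{z_n}(v))=A_D(z_n;v)+o(\delta_D(z_n))
\end{equation}
locally uniformly in $v\in\C^N\setminus T_p^\C\partial D$.
\end{theorem}

The sequence may approach $p$ tangentially. For no $D$ and no $p$ can $o$ be replaced by $O$, see Example \ref{ex:sharp}.

Covering maps preserve the Kobayashi metric. With $k$ in place of $A$ one might therefore still hope to conclude that $F$ is a covering. This is false.

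\begin{theorem}[Failure for the Kobayashi metric]\label{thm:counter}
For every $N\ge2$ the following exist, with all domains strongly pseudoconvex and $C^\infty$--smooth.
\begin{itemize}
\item[(a)] Complete Reinhardt domains $D_0\subsetneq D_1$ which coincide near a common boundary point and satisfy $k_{D_0}(z;\cdot)=k_{D_1}(z;\cdot)$ for all $z\in D_0$ near that point.
\item[(b)] A domain $D$, a point $p\in\partial D$ and an entire map $F$ such that $F(D)\subsetneq D$ and $k_D(F(z);dF_z(v))=k_D(z;v)$ for all $z\in D$ near $p$ and all $v\in\C^N$.
\end{itemize}
\end{theorem}

\subsection{Convex domains}
An arbitrary convex domain need not have a tangent space at $p$, so we use an intrinsic condition. Let $K_D$ be the Kobayashi distance, normalized by $K_\D(0,r)=\tanh^{-1}r$, and put
\[
m_F(z):=\inf_{v\ne0}\frac{A_{D'}(F(z);dF_z(v))}{A_D(z;v)}\in[0,1].
\]

\begin{theorem}[Invariant boundary rigidity]\label{thm:convex}
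Let each of $D$ and $D'$ be convex or strongly pseudoconvex, and fix $z_0\in D$. A holomorphic map $F:D\to D'$ is biholomorphic if and only if
\begin{equation}\label{eq:invariant}
m_F(z_n)=1-o\big(e^{-4K_D(z_0,z_n)}\big)
\end{equation}
for some sequence $z_n\to\partial D$.
\end{theorem}

The error term is again sharp, by Example \ref{ex:sharp}.

\begin{remark}
If $D'$ is convex, then $F^*k_{D'}=F^*A_{D'}\le A_D\le k_D$. Hence Theorems \ref{thm:main} and \ref{thm:convex} do hold for the Kobayashi metric whenever the target is convex.
\end{remark}

\begin{example}
The proof in \cite{BKR} uses the slice rigidity theorem of \cite{BKZ1}: a map between smooth strongly convex domains which is isometric on all complex geodesics through $p$ is biholomorphic. This fails for general convex targets. Consider $F(z)=(z_1,z_2^2)$, which maps $\B^2$ onto the convex domain $D'=\{|w_1|^2+|w_2|<1\}$. Given $a\in\C$, choose $|\omega|=1$ with $\omega a^2=|a|^2$. The function
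\[
\frac{1+w_1}{1-w_1}-\frac{\omega w_2}{(1-w_1)^2}
\]
has positive real part on $D'$. Its composition with $F$ maps the slice $\B^2\cap\{z_2=a(z_1-1)\}$ conformally onto the right half--plane. So $F$ is isometric on every complex geodesic through $e_1$.
\end{example}

\subsection{The unit ball}
Theorem 2.3 of \cite{BKR} imposes versions of a) and b) on every slice of $\B^N$ through $e_1$. In fact b) on $2N-1$ slices in general position suffices, and no smaller number does.

\begin{theorem}[Sets of rigidity in the ball]\label{thm:ball}
For $\mathcal A\subset\C^{N-1}$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal A$ is not contained in a real affine hyperplane.
\item[(ii)] A holomorphic selfmap $F$ of $\B^N$ is an automorphism as soon as, for each $v=(1,a)$ with $a\in\mathcal A$, some sequence $z_n\to e_1$ in $\B^N\cap(e_1+\C v)$ satisfies
\[
k_{\B^N}(F(z_n);dF_{z_n}(v))=k_{\B^N}(z_n;v)+o(\delta_{\B^N}(z_n)).
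\]
\end{itemize}
\end{theorem}

\section{Invariant functions near the boundary}\label{sec:prelim}

General references are \cite{JP} and \cite{Kli}. We normalize $dd^c=\frac i\pi\partial\bar\partial$, write $v=(v_1,\tilde v)\in\C\times\C^{N-1}$, and denote open Kobayashi balls by $B_D(z,R)$. The letters $c,C$ stand for positive constants which may change from line to line.

\subsection{Green function and Kobayashi distance}
Let $D$ be convex or strongly pseudoconvex. Then $D$ is hyperconvex, closed Kobayashi balls are compact, and any two points are joined by a real geodesic. If $D$ is convex, any two points lie on a complex geodesic.

The Carath\'eodory distance $c_D$ and the Lempert function $\ell_D$ satisfy
\[
c_D\le K_D\le\ell_D,\qquad \log\tanh c_D\le g_D\le\log\tanh\ell_D .
\]
The difference $\ell_D-c_D$ vanishes if $D$ is convex \cite{Lem}, and it is bounded if $D$ is strongly pseudoconvex \cite[Proposition 1]{Nik}. So there is $C_D\ge1$ with
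\begin{equation}\label{eq:green}
|g_D|\ge C_D^{-1}e^{-2K_D}\ \text{ everywhere},\qquad |g_D|\le C_De^{-2K_D}\ \text{ where }K_D\ge C_D .
\end{equation}

On any bounded hyperconvex domain, $g=g_D(z,\cdot)$ is continuous off $z$ and tends to $0$ at $\partial D$, and $(dd^cg)^N$ is the unit mass at $z$ \cite{Dem1}. By Zwonek \cite{Zwo}, $A_D$ is continuous and
\begin{equation}\label{eq:limit}
|\lambda|^{-1}\exp g(z+\lambda v)\longrightarrow A_D(z;v)\qquad(\lambda\to0).
\end{equation}
This convergence is locally uniform in $v\in\C^N$. Indeed, for $t>0$ the Green function of $\{g<-t\}\Subset D$ is $g+t$. Hence $g(z+Sx)\le g(z+x)+t$ for all small $x$ and all linear maps $S$ close to the identity. This gives the required equicontinuity at $v\neq0$, and near $v=0$ one uses $e^{g(z+x)}\le C|x|$.

Now let $D$ be strongly pseudoconvex. Let $\pi(x)$ be a boundary point closest to $x$, put $h=\sqrt{\delta_D}$, and let $d$ be the Carnot--Carath\'eodory distance on the connected manifold $\partial D$. Balogh and Bonk \cite[Corollary 1.3]{BB} proved that
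\begin{equation}\label{eq:BB}
K_D(x,y)=2\log\frac{d(\pi(x),\pi(y))+\max\{h(x),h(y)\}}{\sqrt{h(x)h(y)}}+O(1).
\end{equation}
In particular, for each $\eta>0$,
\begin{equation}\label{eq:far}
K_D(x,y)=-\tfrac12\log\big(\delta_D(x)\delta_D(y)\big)+O_\eta(1)\qquad\text{if }|x-y|\ge\eta,
\end{equation}
and the upper bound holds for all $x,y$. They also proved that $D$ is Gromov hyperbolic. This means that, with $2(x|y)_w:=K_D(w,x)+K_D(w,y)-K_D(x,y)$,
\begin{equation}\label{eq:gromov}
\min\{(x|z)_w,(y|z)_w\}\le (x|y)_w+C\qquad(x,y,z,w\in D).
\end{equation}

\subsection{Convex coordinates}
Fix $p\in\partial D$ with unit normal $\nu$, and let
\[
\Gamma_M:=\{v\ne0:\ |v|\le M|\langle v,\nu\rangle|\}.
\]
We need Theorem 2.6 and Proposition 2.1 of \cite{BFW}. The latter is due to Huang.

\begin{proposition}\label{prop:BFW}
After a biholomorphism of $D$ which extends to a $C^3$ diffeomorphism of $\overline D$, there are a strongly convex domain $W\supset D$ with $C^3$ boundary and a ball $V$ centered at $p$ such that $D\cap V=W\cap V$. For any such $W$ and $V$ there is $M$ such that, for $z$ near $p$ and nonzero $v\notin\Gamma_M$, the complex geodesic of $W$ through $z$ in direction $v$ lies in $V$.
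\end{proposition}

A small outward bump of $\partial W$ away from $p$ preserves these properties, with a smaller $V$. So we can arrange that $W$ contains any one given point of $\partial D\setminus\{p\}$.

For $z$ near $p$ put $\delta=\delta_D(z)$. We call unitary affine coordinates \emph{adapted} to $z$ if $\pi(z)=0$ and $z=(\delta,0)$. Then $D$ lies in $\{\Re x_1>0\}$ and contains a ball of fixed radius tangent to $\partial D$ at $0$. The explicit metrics of these two domains give
\begin{equation}\label{eq:osc}
1\le 2\delta A_D(z;(1,a))\le1+C(1+|a|^2)\,\delta\qquad(a\in\C^{N-1}).
\end{equation}
Consequently \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:ratio}
\inf_{v\in\Gamma_M}\frac{A_{D'}(F(z_n);dF_{z_n}(v))}{A_D(z_n;v)}=1-o\big(\delta_D(z_n)^2\big)\qquad\text{for every }M\ge1 .
\end{equation}
Neither condition is affected by the change of coordinates in Proposition \ref{prop:BFW}.

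\begin{lemma}\label{lem:local}
The convex domain $\Omega:=W\cap V$ satisfies $k_\Omega(z;v)\le(1+C\delta^2)\,k_W(z;v)$ for $z$ near $p$ and all $v$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a complex geodesic of $W$ with $\varphi(0)=z$ and $\varphi'(0)$ parallel to $v$. We may assume that $Z:=\varphi^{-1}(W\setminus V)$ is nonempty and, after a rotation, that it meets $(0,1)$. For $\zeta_1,\zeta_2\in Z$, the estimate \eqref{eq:far} in $W$ and the formula for $K_\D$ give
\[
-\log\delta-C\le 2(\varphi(\zeta_1)|\varphi(\zeta_2))_z=2(\zeta_1|\zeta_2)_0\le\log\frac4{|1-\overline{\zeta_1}\zeta_2|}.
\]
Hence $|1-\zeta|\le C\delta$ on $Z$. In the variable $\lambda=(1-\zeta)/(1+\zeta)$, the map $\varphi$ therefore sends $\{\Re\lambda>0,\ |\lambda|>t\}$ into $\Omega$, where $t=C\delta$. The function $\lambda-t^2/\lambda$ maps this region conformally onto the right half--plane. So its hyperbolic metric at $\lambda=1$ is $(1+t^2)/(1-t^2)$ times that of the half--plane.
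\end{proof}

\begin{example}[Sharpness]\label{ex:sharp}
Choose $W\ne D$, and let $F:D\to W$ be the inclusion. Since $k_W\le A_D\le k_\Omega$, we have $m_F(z)=1-O(\delta^2)$ near $p$. Also $\delta^2$ is comparable to $e^{-4K_D(z_0,z)}$, by \eqref{eq:far}. Thus \eqref{eq:main} and \eqref{eq:invariant} hold with $O$ in place of $o$, but $F$ is not onto.
\end{example}

\section{Rigidity in convex domains: A Landau--type theorem}\label{sec:landau}

By a \emph{section of $F$ at $z$ of radius $R$} we mean a holomorphic map $G:B_{D'}(F(z),R)\to D$ with $F\circ G=\mathrm{id}$ and $G(F(z))=z$. For such a section, $G\circ F$ is defined on the connected set $B_D(z,R)$ and is the identity near $z$. Hence
\begin{equation}\label{eq:section}
F\text{ is injective on }B_D(z,R)\quad\text{and}\quad F(D)\supset B_{D'}(F(z),R).
\end{equation}

The next result is modelled on Landau's theorem on the radius of univalence of a bounded function. The final degree argument appears, for exact isometries, in \cite[Theorem 1.1]{BKZ2}.

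\begin{theorem}\label{thm:landau}
Let $D$ be convex, let $D'$ be convex or strongly pseudoconvex, and put $T_0:=1+\frac12\log(10\,C_{D'})$. If $F:D\to D'$ is holomorphic and $m_F(z)\ge1-e^{-4R}$ with $R>T_0$, then $F$ has a section at $z$ of radius $R-T_0$.
\end{theorem}

\begin{proof}
Let $x\ne z$, and take a complex geodesic $\varphi$ with $\varphi(0)=z$ and $\varphi(r)=x$, where $r=\tanh K_D(z,x)$. The function
\[
u(\zeta):=g_{D'}\big(F(z),F(\varphi(\zeta))\big)-\log|\zeta|
\]
extends to a nonpositive subharmonic function on $\D$. By \eqref{eq:limit}, $u(0)\ge\log m_F(z)\ge-2e^{-4R}$.

If $F(x)=F(z)$, then $u$ has a logarithmic pole at $r$. Thus $u(0)\le\log r\le-2e^{-2K_D(z,x)}$, and so $K_D(z,x)\ge2R$.

Next suppose that $K_D(z,x)=R$, and put $t=K_{D'}(F(z),F(x))$. The arc $\{re^{i\theta}:|\theta|\le e^{-2R}\}$ lies within hyperbolic distance $1$ of $r$, and $-\log r\le3e^{-2R}$. The mean value inequality and \eqref{eq:green} give
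\[
2e^{-4R}\ge-u(0)\ge\frac{e^{-2R}}{\pi}\Big(C_{D'}^{-1}e^{-2t-2}-3e^{-2R}\Big).
\]
Hence $t\ge R-T_0$.

Put $B':=B_{D'}(F(z),R-T_0)$. By the last estimate, $F:B_D(z,R)\cap F^{-1}(B')\to B'$ is proper. Its fibre over $F(z)$ is $\{z\}$, and $dF_z$ is invertible because $m_F(z)>0$. Since $B'$ is connected, this map has degree one and is biholomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex} for convex $D$]
Necessity is clear. Assume \eqref{eq:invariant}. By Theorem \ref{thm:landau}, $F$ has sections at $z_n$ of radius $K_D(z_0,z_n)+L_n$ with $L_n\to\infty$. By \eqref{eq:section}, $F$ is injective on $B_D(z_0,L_n)$ and its image contains $B_{D'}(F(z_0),L_n)$. So $F$ is bijective.
\end{proof}

\section{A Hopf--type lemma for the pluricomplex Green function}\label{sec:hopf}

We now show that a loss in the Green function near \emph{any} other boundary point is detected by the Azukawa metric near $p$. The idea of comparing Robin functions through Monge--Amp\`ere integrals goes back to Bedford and Taylor \cite{BT}. Here such an integral yields only a loss of order $\delta^{N+1}$. To reach $\delta^2$ we confine the loss to a set of directions of measure $O(\delta^{N-1})$.

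\begin{theorem}\label{thm:hopf}
Let $D$ be strongly pseudoconvex, let $p,\xi\in\partial D$ be distinct, and let $U$ be a neighborhood of $\xi$. There are $c,M>0$ such that the following holds for all $z\in D$ sufficiently close to $p$. If $F$ maps $D$ holomorphically into a bounded hyperconvex domain $D'$ and
\[
g_{D'}(F(z),F(x))\le2g_D(z,x)\qquad\text{for all }x\in U\cap D,
\]
then $A_{D'}(F(z);dF_z(v))\le\big(1-c\,\delta_D(z)^2\big)A_D(z;v)$ for some $v\in\Gamma_M$.
\end{theorem}

\begin{proof}
Put $\delta=\delta_D(z)$, $g=g_D(z,\cdot)$ and $A=A_D(z;\cdot)$. All constants below are independent of $z$, $F$ and $D'$.

\medskip
(i) \emph{An auxiliary function.} Take $W$ and $M$ as in Proposition \ref{prop:BFW}, with $\xi\in W$. Shrink $U$ to a ball $\{|x-\xi|<R\}\Subset W$ such that $D$ has a strictly plurisubharmonic defining function $\varrho$ near $\overline U$. By \eqref{eq:green} and \eqref{eq:far}, for $z$ near $p$,
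\begin{equation}\label{eq:twosided}
C\delta\varrho\le g\le2c_1\delta\varrho\quad\text{and}\quad g_W(z,\cdot)\le-c\,\delta\qquad\text{on }U\cap D .
\end{equation}
After decreasing $R$ we thus have $g_W(z,\cdot)\le2g$ on $U\cap D$. The plurisubharmonic function
\[
w:=\max\big\{g_{D'}(F(z),F(\cdot)),\ g_W(z,\cdot)\big\}
\]
then satisfies $w\le g$ on $D$ and $w\le 2g$ on $U\cap D$.

\medskip
(ii) \emph{Monotonicity.} For $s<0$, the measure $\mu_s:=(dd^c\max\{g,s\})^N$ is a probability measure on $\{g=s\}$. Since $(dd^cg)^N=0$ off $z$, the Lelong--Jensen formula \cite[Chapter III, \S6]{Dem2} reads
\[
\int w\,d\mu_s-\int w\,d\mu_t=\int_t^s d\tau\int_{\{g<\tau\}}dd^cw\wedge(dd^cg)^{N-1}\qquad(t<s<0).
\]
The inner integral is nondecreasing in $\tau$. Therefore
\[
I(s):=\int(g-w)\,d\mu_s=s-\int w\,d\mu_s
\]
is concave on $(-\infty,0)$. It is also nonnegative, so it is nonincreasing.

\medskip
(iii) \emph{A lower bound for $I$.} Fix $\kappa>0$ so small that $\psi:=c_1\varrho-\kappa|x-\xi|^2$ is strictly plurisubharmonic on $\overline U$, and take $s=-\kappa R^2\delta$. Then $\delta\psi\le\max\{g,s\}$ on $\partial(U\cap D)$. The open set
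\[
U_0:=\big\{x\in U\cap D:\ \psi(x)>\max\{2c_1\varrho(x),-\kappa R^2\}\big\}
\]
does not depend on $z$. It is nonempty, since it contains the points of the inner normal close to $\xi$. By \eqref{eq:twosided}, $\delta\psi>\max\{g,s\}$ on $U_0$. The Bedford--Taylor comparison principle on $U\cap D$ gives
\[
\mu_s(U\cap D)\ge\delta^N\int_{U_0}(dd^c\psi)^N .
\]
On $U\cap\{g=s\}$ we have $g-w\ge|s|$. Together with (ii) this yields
\begin{equation}\label{eq:lower}
\lim_{t\to-\infty}I(t)\ge I(s)\ge c\,\delta^{N+1}.
\end{equation}

\medskip
(iv) \emph{The limit at the pole.} Substitute $x=z+e^tv$ and let $t\to-\infty$. By \eqref{eq:limit}, $\max\{g,t\}-t$ converges locally uniformly to $\log^+A(v)$. So the rescaled measures $\mu_t$ converge weakly to $\mu:=(dd^c\log^+A)^N$. Their supports stay in a compact subset of $\C^N\setminus\{0\}$, on which $g-w$ converges uniformly to
\[
\omega(v):=\log A(v)-\log\max\big\{A_{D'}(F(z);dF_z(v)),\ k_W(z;v)\big\}.
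\]
Thus \eqref{eq:lower} says that $\int\omega\,d\mu\ge c\,\delta^{N+1}$.

If $v\notin\Gamma_M$, the complex geodesic of $W$ through $z$ in direction $v$ lies in $D$. Then $A(v)=k_W(z;v)$, so $\omega(v)=0$. Hence
\begin{equation}\label{eq:cone}
\mu(\Gamma_M)\,\max_{\Gamma_M}\omega\ge c\,\delta^{N+1}.
\end{equation}

\medskip
(v) \emph{The measure of the cone.} Use coordinates adapted to $z$, and put $a=\tilde v/v_1$ and $\phi(a)=\log A(1,a)$. For $z$ near $p$ we have $|a|\le2M$ on $\Gamma_M$. The function $\phi$ is continuous and plurisubharmonic, and $\log^+A=\max\{\log|v_1|+\phi(a),0\}$.

The image of $\mu|_{\{v_1\neq0\}}$ under $v\mapsto a$ is $(dd^c\phi)^{N-1}$. Indeed, for smooth $\phi$ the measure $\mu$ is obtained by integrating normalized arc length on the circles $|v_1|=e^{-\phi(a)}$ against $(dd^c\phi)^{N-1}$. The general case follows by locally uniform approximation.

By \eqref{eq:osc}, $|\phi+\log2\delta|\le C\delta$ for $|a|\le3M$. The Chern--Levine--Nirenberg inequality now gives
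\[
\mu(\Gamma_M)\le\int_{|a|\le2M}(dd^c\phi)^{N-1}\le C\delta^{N-1}.
\]
By \eqref{eq:cone}, $\omega(v)\ge c\,\delta^2$ for some $v\in\Gamma_M$. This proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:convex}: Horofunctions}\label{sec:proofs}

In this section $D$ is strongly pseudoconvex, $D'$ is convex or strongly pseudoconvex, and $F:D\to D'$ is holomorphic. In the two lemmas we assume that $z_n\to p$ and that \eqref{eq:ratio} holds. We write $K=K_D$, $K'=K_{D'}$ and $R_n=K(z_0,z_n)$.

\begin{lemma}\label{lem:horo}
There is $L>0$ such that, for every $x\in D$,
\[
K'(F(z_n),F(x))\ge K(z_n,x)-L\qquad\text{for all }n\ge n(x).
\]
\end{lemma}

\begin{proof}
Fix $\theta>0$ with $\theta\max h\le\max d(p,\cdot)$. Let $x\in D$ and $d_0=d(p,\pi(x))$. If $d_0\ge\theta h(x)$, put $\xi=\pi(x)$. Otherwise choose $\xi\in\partial D$ with $d(p,\xi)=\theta h(x)$. In both cases
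\[
d(p,\xi)=\max\{d_0,\theta h(x)\}\quad\text{and}\quad d(\xi,\pi(x))\le2\theta h(x).
\]
By \eqref{eq:BB},
\[
\limsup_{z\to p,\ y\to\xi}2(z|y)_x\le2\log\frac{(d_0+h(x))\,(d(\xi,\pi(x))+h(x))}{h(x)\,d(p,\xi)}+C<L_0,
\]
where $L_0>0$ does not depend on $x$. So $\xi$ has a neighborhood $U$ such that $2(z_n|y)_x\le L_0$ and $K(z_n,y)\ge C_D$ for all $y\in U\cap D$ and all large $n$.

Put $L:=L_0+\frac12\log(2C_DC_{D'})$. Suppose that the assertion fails at $x$ for infinitely many $n$. For large such $n$ and all $y\in U\cap D$,
\[
K'(F(z_n),F(y))\le K(z_n,x)-L+K(x,y)\le K(z_n,y)+L_0-L .
\]
By \eqref{eq:green} this implies $g_{D'}(F(z_n),F(y))\le2g_D(z_n,y)$. Theorem \ref{thm:hopf} now contradicts \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose in addition that, for some $T>0$ and infinitely many $n$, the map $F$ has a section at $z_n$ of radius $R_n-T$. Then $F$ is biholomorphic.
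\end{lemma}

\begin{proof}
The functions $K(z_n,\cdot)-R_n$ and $K'(F(z_n),\cdot)-R_n$ are $1$--Lipschitz. The former vanish at $z_0$, and the latter are bounded at $F(z_0)$ by Lemma \ref{lem:horo}. Along a subsequence of the given indices they converge locally uniformly to functions $b$ and $b'$ with
\[
b-L\le b'\circ F\le b .
\]
By \eqref{eq:section}, $F$ is injective on $\{b<-T\}$ and its image contains $\{b'<-T\}$. Let $\mathcal H:=\{b'<-T-L\}$. Then $F^{-1}(\mathcal H)\subset\{b<-T\}$, so $F$ maps $F^{-1}(\mathcal H)$ biholomorphically onto $\mathcal H$.

We show that $F$ is proper. Suppose that $(F(x_k))$ stays in a compact subset of $D'$. Then $b(x_k)$ is bounded above, so there is $t>0$ with $b(x_k)-t\le-T-L-1$ for all $k$. Move from $x_k$ a distance $t$ along a geodesic to $z_n$, and pass to a subsequential limit in $n$. This gives $x_k'$ with $K(x_k,x_k')=t$ and $b(x_k')=b(x_k)-t$.

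The points $F(x_k')$ are $K'$--bounded and lie in $\{b'\le-T-L-1\}$, so they stay in a compact subset of $\mathcal H$. Therefore $(x_k')$, and with it $(x_k)$, stays in a compact subset of $D$. Thus $F$ is proper. The argument also shows that $\mathcal H\ne\emptyset$, so $F$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex} for strongly pseudoconvex $D$]
Assume \eqref{eq:invariant} and pass to a subsequence with $z_n\to p\in\partial D$. By \eqref{eq:far}, condition \eqref{eq:ratio} holds. Let $\Omega\subset D$ be the convex domain of Lemma \ref{lem:local}. Since $A_D\ge k_W$, that lemma gives $m_{F|_\Omega}(z_n)\ge1-Ce^{-4R_n}$. Theorem \ref{thm:landau}, applied to $F|_\Omega$, provides the sections required in Lemma \ref{lem:glue}.
\end{proof}

In Theorem \ref{thm:main} nothing is assumed about complex tangential directions. There we obtain the sections by scaling and path lifting, following the scheme of \cite[Section 3]{BKZ1}.

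\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is clear. Assume \eqref{eq:main}, so that \eqref{eq:ratio} holds.

\medskip
(i) Put $e(w,x):=K(w,x)-K'(F(w),F(x))$. For large $n$, Lemma \ref{lem:horo} gives
\[
K'(F(w),F(x))\ge K(z_n,x)-L-K(z_n,w),
\]
that is, $e(w,x)\le2(x|z_n)_w+L$. By \eqref{eq:gromov},
\begin{equation}\label{eq:defect}
\min\{e(w,x),e(w,y)\}\le2(x|y)_w+C\qquad(w,x,y\in D).
\end{equation}

\medskip
(ii) We claim that there is a compact set $Q\subset D'$ such that
\begin{equation}\label{eq:half}
k_{D'}(F(x);dF_x(v))\ge\tfrac12k_D(x;v)\qquad\text{whenever }F(x)\notin Q .
\end{equation}
Otherwise the inequality fails at points $x_k$ with $F(x_k)\to\partial D'$, and hence $x_k\to\partial D$. The squeezing function of a strongly pseudoconvex domain tends to $1$ at the boundary \cite{DGZ,DFW}. So there are injective holomorphic maps $\Phi_k:D\to\B^N$ and $\Psi_k:D'\to\B^N$ with $\Phi_k(x_k)=\Psi_k(F(x_k))=0$, whose images contain $r_k\B^N$ with $r_k\to1$.

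A subsequence of $\Psi_k\circ F\circ\Phi_k^{-1}$ converges to a selfmap $H$ of $\B^N$ with $H(0)=0$. It satisfies $|dH_0(v)|\le\frac12$ for some unit vector $v$. Inequality \eqref{eq:defect} with $w=x_k$ passes to the limit, and so holds for $H$ with $w=0$.

In the ball, $(x|y)_0$ stays bounded when $x$ and $y$ tend to distinct boundary points. Hence $K_{\B^N}(0,x)-K_{\B^N}(0,H(x))$ is bounded near every point of $\partial\B^N$ with at most one exception. Near such a point $1-|H(x)|\le C(1-|x|)$, and the Schwarz--Pick lemma gives $\|dH_x\|\le C(1-|x|)^{-1/2}$.

Thus $H$ extends continuously to an open piece of the sphere, where it is a nonconstant CR map into the sphere. Continuous CR maps between smooth strongly pseudoconvex hypersurfaces in $\C^N$ are smooth \cite{PT}. A nonconstant selfmap of $\B^N$, $N\geq2$, which is smooth up to an open piece of the sphere and maps it into the sphere is an automorphism \cite{Ale}. So $H$ is unitary. This contradiction proves \eqref{eq:half}.

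\medskip
(iii) By Lemma \ref{lem:horo}, $K'(F(z_n),F(z_0))\ge R_n-L$ for large $n$. So we may assume that $F(z_n)\to q\in\partial D'$. Choose a neighborhood $V'$ of $q$ such that $V'\cap D'$ is a simply connected domain disjoint from $Q$. By \eqref{eq:far} there is $T$ with $B_{D'}(F(z_n),R_n-T)\subset V'$ for large $n$.

By \eqref{eq:half}, $F$ is locally biholomorphic over $V'\cap D'$, and lifting a smooth path there at most doubles its Kobayashi length. As $D$ is complete, the local inverse of $F$ at $z_n$ continues along every such path. The monodromy theorem gives a section at $z_n$ of radius $R_n-T$, and Lemma \ref{lem:glue} applies.
\end{proof}

\begin{problem}
Does Theorem \ref{thm:convex} hold for all smoothly bounded pseudoconvex domains? Our proof of Theorem \ref{thm:hopf} uses strong pseudoconvexity both at $p$ and at $\xi$.
\end{problem}

\section{Proof of Theorem \ref{thm:counter}: Extremal disks of a nonconvex ellipsoid}\label{sec:counter}

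Let
\[
E:=\{|z_1|^{1/4}+|\tilde z|^2<1\},\qquad E_\theta:=E\cap\{|\tilde z|<\theta\},\qquad P:=E\cap\{|z_1|>\tfrac12\}.
\]
The Kobayashi metric of such ellipsoids was computed by Pflug and Zwonek \cite{PZ}. We need only that extremal disks through $P$ keep away from $\{|\tilde z|=1\}$, and we prove this directly.

\begin{lemma}\label{lem:ellipsoid}
There is $\theta\in(\frac12,1)$ such that $k_{E_\theta}(z;\cdot)=k_E(z;\cdot)$ for all $z\in P$.
\end{lemma}

\begin{proof}
(i) \emph{Reduction.} Let $z\in P$ and $a=\tilde z$, so that $|a|<\frac12$. Let $\phi_a$ be the involution of $\B^{N-1}$ exchanging $a$ and $0$. The automorphism
\[
y\mapsto\Big(y_1\,\frac{(1-|a|^2)^4}{(1-\langle\tilde y,a\rangle)^8},\ \phi_a(\tilde y)\Big)
\]
of $E$, followed by a rotation, sends $z$ to a point $(b,0)$ with $b>\frac12$. Its inverse maps $\{|\tilde y|\le\theta_0\}$ into $\{|\tilde y|\le(2\theta_0+1)/(2+\theta_0)\}$.

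So it suffices to find an absolute constant $\theta_0<1$ with the following property. Every holomorphic $f:\D\to E$ with $f(0)=(b,0)$, $b>\frac12$, has the same $1$--jet at $0$ as some disk in $E\cap\{|\tilde y|\le\theta_0\}$. Put $X=|f_1'(0)|/b$ and $Y=|\tilde f'(0)|$. If $Y=0$ we take $(f_1,0)$, so assume $Y>0$.

\medskip
(ii) \emph{A one--parameter problem.} Write $f_1=Bu^8$, where $B$ is a Blaschke product, $u$ is zerofree, $\beta:=B(0)\in(0,1]$ and $x:=u(0)>0$. Comparing boundary values shows that $(u,\tilde f)$ maps $\D$ into $\B^N$. Put $x_0=b^{1/8}$, so that $\beta=(x_0/x)^8$. The Schwarz--Pick lemma for $B$ and for $(u,\tilde f)$ gives $x_0\le x\le\sqrt{1-Y^2}$ and
\[
X\le\Phi(x):=\frac1\beta-\beta+\frac{8\sigma(1-x^2)}x,
\]
where $\sigma\ge0$ is defined by $(1-x^2)(1-\sigma^2)=Y^2$.

Conversely, for each $x$ in this range, the disk
\[
f_x(\zeta):=\left(\frac{\beta+\zeta}{1+\beta\zeta}\Big(\frac{x+\sigma\zeta}{1+x\sigma\zeta}\Big)^8,\ \frac{Y\zeta}{1+x\sigma\zeta},\ 0,\dots,0\right)
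\]
lies in $E$, is centered at $(b,0)$, and has data $(\Phi(x),Y)$ in place of $(X,Y)$. Moreover
\begin{equation}\label{eq:sup}
\sup_\D|\tilde f_x|^2=1-\Big(\frac{x-\sigma}{1-x\sigma}\Big)^2 .
\end{equation}

\medskip
(iii) \emph{Maximum points of $\Phi$.} We claim that $|\sigma-x|\ge\eta(1-x)$ at every maximum point, for an absolute constant $\eta>0$. With $x=x_0e^t$ and $\Lambda=\log(\sigma/x)$, differentiation gives
\[
\frac{d\Phi}{dt}=16(\cosh8t-\cosh\Lambda),\qquad \frac{d\Lambda}{dt}=-1-\frac{x^2(1-\sigma^2)}{\sigma^2(1-x^2)} .
\]
Suppose that $|\sigma-x|<\eta(1-x)$ at $t=t_*\ge0$, and put $\tau=4\eta(1-x(t_*))$. Since $x_0>0.9$, we have $|\Lambda(t_*)|\le\tau$ for small $\eta$.

On $[t_*,t_*+\tau]$ the quantities $x$ and $1-x^2$, and hence $1-\sigma^2$ and $\sigma$, change by factors $1+O(\eta)$ with absolute constants. So for small $\eta$ this interval lies in the admissible range, and $|d\Lambda/dt|\le3$ on it. Thus $|\Lambda|\le4\tau$ there, and $\Phi$ increases over the interval by at least
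\[
16\Big(\int_0^\tau\cosh8t\,dt-\tau\cosh4\tau\Big).
\]
This is positive by the strict convexity of $\cosh$, which proves the claim. Since $1-x\sigma\le2(1-x)+|x-\sigma|$, it follows from \eqref{eq:sup} that maximizing disks satisfy
\[
|\tilde f_x|^2\le\theta_0^2:=1-\eta^2/(2+\eta)^2 .
\]

\medskip
(iv) \emph{Matching the jet.} The function $\Psi(Y):=\max\Phi$ is continuous on $(0,\sqrt{1-x_0^2}\,]$ and vanishes at the right endpoint. As $X\le\Psi(Y)$, there is $\lambda\ge1$ with $\lambda X=\Psi(\lambda Y)$. Take a maximizing disk for $\lambda Y$. Precompose it with $\zeta\mapsto e^{i\alpha}\zeta/\lambda$ for a suitable $\alpha$, and apply a suitable unitary map in $\tilde y$. The result has the same $1$--jet as $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(a) Given $\tau\in(0,1)$, choose $\varepsilon>0$ with $\varepsilon^{1/4}+\tau^2<1$. There is a smooth, radial, strictly subharmonic function $\chi\ge|z_1|^{1/4}$ on $\C$ which equals $|z_1|^{1/4}$ for $|z_1|\ge\varepsilon$. On the unit disk one can take a regularized maximum of $|z_1|^{1/4}$ and a small multiple of $1+|z_1|^2$. The strictly plurisubharmonic function $\chi(z_1)+|\tilde z|^2-1$ defines a smooth complete Reinhardt domain. This domain contains $E_\tau$, and it lies in $E_{\tau'}$ with $\tau'=\sqrt{1-\chi(0)}<1$.

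Fix $\alpha\in(\theta,1)$. The construction gives a domain $D_0=\{r_0<0\}\subset E$ containing $E_\theta$ and $\alpha e_N$. Applied again with a larger $\tau$, it gives $D_1=\{r_1<0\}$ with $D_0\subset D_1\subset E$ and a point $te_N\in D_1\setminus\overline{D_0}$, $0<t<1$. Both domains coincide with $P$ near $e_1$. By Lemma \ref{lem:ellipsoid}, $k_{D_0}=k_{D_1}$ on $P$.

\medskip
(b) For a large integer $j$ consider the locally biholomorphic entire map
\[
F(z):=\big(je^{j(z_N-t)}z_1,\ \dots,\ je^{j(z_N-t)}z_{N-1},\ \alpha-e^{j(z_N-t)}\big).
\]
On $\{\Re y_N<\alpha\}\supset\overline{E_\theta}$ it has the right inverse
\[
G(y):=\Big(\frac{y_1}{j(\alpha-y_N)},\ \dots,\ \frac{y_{N-1}}{j(\alpha-y_N)},\ t+\frac{\log(\alpha-y_N)}j\Big).
\]
As $j\to\infty$, $F\to\alpha e_N$ uniformly on $\overline{D_0}$ and $G\to te_N$ uniformly on $\overline{E_\theta}$. The segment $S$ from $0$ to $G(0)$ is mapped by $F$ into $[0,\alpha]e_N$. So for large $j$,
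\[
F(\overline{D_0})\subset D_0,\qquad G(\overline{E_\theta})\subset D_1\setminus\overline{D_0},\qquad S\subset D_1\cap F^{-1}(D_0).
\]
Replace $F$, $G$, $S$ by $F(\cdot+a)$, $G-a$, $S-a$ for a small vector $a$. These inclusions persist, and by Sard's theorem we can arrange that $\{r_1=0\}$ and $\{r_0\circ F=0\}$ meet transversally.

On the connected set $Z:=D_0\cup S\cup G(E_\theta)$, both $r_1$ and $r_0\circ F$ are negative, and their minimum is bounded away from $0$. Let $\varrho\ge\max\{r_1,r_0\circ F\}$ be a regularized maximum with sufficiently small parameter. Then $\varrho$ is smooth, strictly plurisubharmonic and negative on $Z$. By transversality, $d\varrho\ne0$ on $\{\varrho=0\}$.

Let $D$ be the component of $\{\varrho<0\}$ containing $Z$. It is smooth and strongly pseudoconvex, and
\[
F(D)\subset D_0\subsetneq D\subset E .
\]
Near $p:=G(e_1)$ we have $\varrho=r_0\circ F$, so $p\in\partial D$ and $D$ coincides with $G(P)$ there. For $y\in P$ and $v\in\C^N$,
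\[
k_D(y;v)\le k_D(G(y);dG_y(v))\le k_{E_\theta}(y;v)=k_E(y;v)\le k_D(y;v).
\]
Hence $F$ preserves $k_D$ at every point of $G(P)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}: Slices of the ball}\label{sec:ball}

\begin{lemma}\label{lem:slice}
Let $D'$ be convex, and let $f:\D\to D'$ be holomorphic. If
\[
k_{D'}(f(\zeta_n);f'(\zeta_n))=k_\D(\zeta_n;1)+o(1-|\zeta_n|)
\]
for some sequence with $|\zeta_n|\to1$, then $f$ is a complex geodesic.
\end{lemma}

\begin{proof}
By Lempert's theorem there are holomorphic maps $\rho_n:D'\to\D$ which preserve the length of $f'(\zeta_n)$ at $f(\zeta_n)$. The hyperbolic derivative of $\rho_n\circ f$ at $\zeta_n$ has modulus $1-o((1-|\zeta_n|)^2)$. By \cite[Corollary 4.6(a)]{BKR}, its modulus at $0$ then tends to $1$. Thus $k_{D'}(f(0);f'(0))=1$.
\end{proof}

\begin{remark}
Theorem 7.5 of \cite{BKR} is a variant in which the approach region depends on the direction. Its hypothesis a) is used only to obtain the conclusion of Lemma \ref{lem:slice} along complex geodesics through $p$. So a) can be deleted from that theorem as well.
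\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
In the coordinates $w=(1+z_1)/(1-z_1)$ and $\zeta=\tilde z/(z_1-1)$, the ball becomes $\{\varrho>0\}$ with $\varrho=\Re w-|\zeta|^2$. The point $e_1$ becomes $\infty$, and the slice in direction $(1,a)$ becomes $\{\zeta=a\}$.

\medskip
(i)$\Rightarrow$(ii). By Lemma \ref{lem:slice}, $F$ is an isometry on $\{\zeta=a\}$ for each $a\in\mathcal A$. The distance between $(t,a)$ and $(t,a')$ tends to $0$ as $t\to+\infty$, so the images of these rays have a common endpoint. After composing $F$ with an automorphism, this endpoint is $\infty$. Then $F(w,a)=(\lambda_aw+c_a,b_a)$ with $\lambda_a>0$.

The same distance relation shows that $\lambda_a$ does not depend on $a$, and we normalize it to $1$. Julia's lemma gives $\varrho\circ F\ge\varrho$, with equality on the given slices.

Put $\phi_t(\zeta)=F_1(t,\zeta)-t$ and $\chi_t(\zeta)=\tilde F(t,\zeta)$ for $|\zeta|^2<t$. Then
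\[
\Re\phi_t+|\zeta|^2\ge|\chi_t|^2,\qquad (\phi_t(a),\chi_t(a))=(c_a,b_a)\quad(a\in\mathcal A).
\]
By the Borel--Carath\'eodory inequality, along some sequence $t\to\infty$ these maps converge to entire maps $\phi,\chi$ with the same properties. The inequality forces $\phi$ to be a polynomial of degree at most $2$, and then $\chi$ to be affine.

Thus $\Re\phi+|\zeta|^2-|\chi|^2$ is a nonnegative real polynomial of degree at most $2$. Its zero set is a real affine subspace containing $\mathcal A$, so it vanishes identically. Hence $\chi$ has unitary linear part, and
\[
S(w,\zeta):=(w+\phi(\zeta),\chi(\zeta))
\]
is an automorphism of $\{\varrho>0\}$.

The map $S^{-1}\circ F$ fixes the given slices pointwise. In $\B^N$ its fixed point set is the intersection of the ball with a complex affine subspace \cite[Theorem 8.2.3]{Rud}. The vectors $(1,a)$, $a\in\mathcal A$, span $\C^N$, so $F=S$.

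\medskip
(ii)$\Rightarrow$(i). Suppose that (i) fails. After an automorphism fixing $\infty$ we have $\mathcal A\subset\{\Re\zeta_1=0\}$. The map
\[
F(w,\zeta)=(w+\zeta_1^2,0,\zeta_2,\dots,\zeta_{N-1})
\]
satisfies $\varrho\circ F=\varrho+2(\Re\zeta_1)^2$. It is therefore a selfmap which is isometric on all the given slices, but it is not injective. For $N=2$, an example of this kind, based on a function of Kosi\'nski and Zwonek, is pointed out in \cite{BKZ1}.
\end{proof}

\end{document}
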